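\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\ut}{u^\theta}
\newcommand{\les}{\lesssim}

\begin{document}

\title[A short proof of the swirl criterion for MHD-Boussinesq]
{Regularity criteria on the swirl velocity for the axially symmetric
MHD-Boussinesq system: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of a theorem of Li and Pan: an axially
symmetric strong solution of the non-resistive, non-diffusive MHD-Boussinesq
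system with a purely angular magnetic field continues as long as the swirl
velocity obeys a weighted Prodi-Serrin condition. The buoyancy and the magnetic
tension are bounded a priori. After subtracting the linear Stokes flow that they
drive, a single $L^2$ estimate controls the vorticity for all weights and
exponents. The proof needs neither the Hmidi-Rousset operator, nor maximal
regularity, nor a logarithmic Sobolev inequality.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the MHD-Boussinesq equations in $\R^3$,
\begin{equation}\label{MB}
\left\{
\begin{aligned}
&\p_tu+u\cdot\na u+\na\Pi-\Delta u=f:=h\cdot\na h+\rho e_3,\\
&\p_th+u\cdot\na h=h\cdot\na u,\\
&\p_t\rho+u\cdot\na\rho=0,\\
&\na\cdot u=\na\cdot h=0.
\end{aligned}
\right.
\end{equation}
They describe a conducting fluid with velocity $u$ and pressure $\Pi$, which
carries a magnetic field $h$ and a temperature fluctuation $\rho$. The force $f$
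is the sum of magnetic tension and buoyancy. The viscosity is normalized to $1$,
and neither $h$ nor $\rho$ diffuses.

Let $(r,\theta,z)$ be cylindrical coordinates, with frame $e_r,e_\theta,e_z=e_3$.
A scalar is axially symmetric if it does not depend on $\theta$, and a field
$g=g^re_r+g^\theta e_\theta+g^ze_z$ is axially symmetric if its three components
are. For an axially symmetric solution, $(h^r,h^z)$ solves a homogeneous linear
transport system, so it stays zero if it is zero initially. In that case
$\Gamma:=r\ut$ and $H:=h^\theta/r$ satisfy
\begin{equation}\label{GH}
\p_t\Gamma+u\cdot\na\Gamma=\Big(\Delta-\frac2r\p_r\Big)\Gamma,\qquad
\p_tH+u\cdot\na H=0,
\end{equation}
and the force has no angular component:
\begin{equation}\label{force}
f=-Hh^\theta e_r+\rho e_z.
\end{equation}

Fix $0<T_*<\infty$ and an integer $m\ge3$. By a strong solution on $[0,T_*)$ we
mean one with $(u,h,\rho)\in C([0,T];H^m)$ and $u\in L^2(0,T;H^{m+1})$ for all
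$T<T_*$. Li and Pan \cite{LP} considered the following two hypotheses.

\begin{condition}\label{C1}
There are $s\ge0$, $p\in(\frac3{1+s},\infty]$ and $q>0$ with
$\frac3p+\frac2q\le1+s$ such that
\[
\frac{\ut}{r^s}\in L^q(0,T_*;L^p).
\]
\end{condition}

\begin{condition}\label{C2}
There is $s\ge0$ such that
\[
\sup_{0\le t<T_*}\Big\|\frac{\ut}{r^s}(t)\Big\|_{L^{\frac3{1+s}}}
<\varepsilon_0:=\delta^{1+s}K^{-s}.
\]
Here $\delta>0$ is an absolute constant, fixed in Section \ref{S33}, and
$K=\|r\ut_0\|_{L^\infty}$. If this norm is infinite, $K$ is instead the finite
constant of Lemma \ref{basic}(ii).
\end{condition}

Their result, which we prove anew, is the following.

\begin{theorem}\label{main}
Let $(u,h,\rho)$ be an axially symmetric strong solution of \eqref{MB} on
$[0,T_*)$ with data $(u_0,h_0,\rho_0)\in H^m(\R^3)$, where $m\ge3$,
$\na\cdot u_0=0$ and $h_0^r=h_0^z=0$. It extends as a strong solution beyond
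$T_*$ if and only if it satisfies Condition \ref{C1} or Condition \ref{C2}.
\end{theorem}

\begin{remark}
(i) One value of $s$ suffices in either condition, and the converse has to be
read in this sense. Indeed, if $\p_r\ut\ne0$ at a point of the axis and $s\ge5$,
then $\ut/r^s$ lies in no $L^p$ with $p\ge\frac3{1+s}$, even for smooth $u$.

(ii) For $s>0$, both the proof and the threshold $\varepsilon_0$ in \cite{LP} use
$r\ut_0\in L^\infty$, which does not follow from $u_0\in H^m$. For such data our
$\varepsilon_0$ depends only on $s$ and $\|r\ut_0\|_{L^\infty}$, as theirs does.
The proof below also covers all other data in $H^m$. For these, $\varepsilon_0$
depends on the data and on $T_*$ when $s>0$.
\end{remark}

Conditions of this type originate with Prodi \cite{Prodi} and Serrin
\cite{Serrin}. For the axially symmetric Navier-Stokes equations, Chen, Fang and
Zhang \cite{CFZ} proved that it is enough to impose them on $\ut$. We use their
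pair of unknowns $(w^r/r,w^\theta/r)$, where $w=\na\times u$, their integration
by parts in the stretching term, and their remark that a bound on $\Gamma$
reduces $s>0$ to $s=0$. Lei and Zhang \cite{LZ} recast the hypothesis as a form
bound on $\ut$, and we adopt this viewpoint too. See \cite{Wei,Palasek} for
logarithmic refinements. The $L^2$ bounds for the derivatives of $u^r/r$, reproved
below, come from \cite{HLL,Lei,Wei}.

When $\ut=0$, global regularity was proved by Lei \cite{Lei} for the MHD system,
using the transport of $H$, and in \cite{AHK,HR} for the Boussinesq system. The
difficulty in the latter is the source $-\p_r\rho/r$ in the equation for
$w^\theta/r$. Hmidi and Rousset \cite{HR} remove it by subtracting
$\mathcal L\rho$, where $\mathcal L=(\Delta+\frac2r\p_r)^{-1}\frac{\p_r}r$, at the
price of $L^p$ estimates for $\mathcal L$ and of the commutator
$[\mathcal L,u\cdot\na]$. Closer to our approach is that of Houamed and Zerguine
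\cite{HZ}, also without swirl. Following Abidi \cite{Abidi}, they regard the
buoyancy as an external force and subtract a small Navier-Stokes flow driven by
its high frequencies.

For the full system \eqref{MB}, the case $\ut=0$ was treated by Bian and Pu
\cite{BP} and by Pan \cite{Pan}. The only earlier proof of Theorem \ref{main}
known to us is that of \cite{LP}. It combines the estimates for $\mathcal L$ and
its commutator from \cite{HR,Pan} with $L^p$ bounds for $\na(u^r/r)$ and a
weighted Sobolev-Hardy inequality. It then estimates in turn $w^\theta$,
$(w^r,w^z)$, $\na u$ (by maximal regularity), $\na\times h$ and $\na\rho$, and
ends with a logarithmic inequality in $BMO$.

We write $\|\cdot\|_p$ for the norm of $L^p(\R^3)$ and $L^q_TX$ for
$L^q(0,T_*;X)$. Integrals without a domain are over $\R^3$. The symbol $\les$
hides an absolute constant, whereas $C_*$ denotes finite constants that may depend
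on the data and on $T_*$. The Leray projector is $\PP$, and
$\A:=\Delta+\frac2r\p_r$.

The proof has three steps. First, the classical bound $u\in L^1_TL^\infty$ of
Foias, Guillop\'e and Temam \cite{FGT} shows that $f$ is bounded, with no
hypothesis on $\ut$. Second, we subtract the linear Stokes flow driven by $f$.
This is the main simplification. The correction cancels both forces exactly,
produces no commutator, and is estimated directly from the heat kernel. One energy
inequality then gives $u\in L^2_TH^2$. Third, Duhamel's formula gives
$\na u\in L^1_TL^\infty$, and the viscosity closes a linear $H^m$ estimate without
any bound on $\na h$ or $\na\rho$. A continuation criterion of this kind is known
for non-resistive MHD \cite{FO}.

Section \ref{S2} lists the textbook facts that we use and proves three lemmas by
integration by parts. Section \ref{S3} contains the proof of Theorem \ref{main}.

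\section{Preliminaries}\label{S2}

We use the Sobolev and Agmon inequalities,
\begin{equation}\label{sob}
\|\phi\|_6\les\|\na\phi\|_2\quad(\phi\in H^1),\qquad
\|\phi\|_\infty^2\les\|\na\phi\|_2\|\na^2\phi\|_2\quad(\phi\in H^2),
\end{equation}
and the heat kernel bounds
\begin{equation}\label{heat}
\|\na^ke^{t\Delta}g\|_\infty\les t^{-k/2}\|g\|_\infty\quad(k=0,1,2),\qquad
\|\na e^{t\Delta}\PP g\|_\infty\les t^{-3/4}\|g\|_6,
\end{equation}
which follow from H\"older's inequality and the boundedness of $\PP$ on $L^6$. We
also use Moser's product inequality \cite[Chapter 13, \S3]{Taylor}: for
$|\beta|+|\gamma|\le m$,
\begin{equation}\label{moser}
\|\p^\beta\phi\,\p^\gamma\psi\|_2
\le C_m\big(\|\phi\|_\infty\|\psi\|_{H^m}+\|\psi\|_\infty\|\phi\|_{H^m}\big).
\end{equation}
As in \cite{LP}, the local theory is taken as known: divergence-free data in $H^m$
generate a unique strong solution of \eqref{MB}, whose lifespan is bounded below
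in terms of their $H^m$ norm. This is the usual energy method
\cite[Chapter 3]{MB}, based on the a priori inequality \eqref{Hm} below; compare
\cite{FMRR,LaP}.

For an axially symmetric field $g$, direct computation gives
\begin{gather}
|\na g|^2=|\na g^r|^2+|\na g^\theta|^2+|\na g^z|^2
+\Big|\frac{g^r}r\Big|^2+\Big|\frac{g^\theta}r\Big|^2,\label{grad}\\
\frac{(\Delta g)^r}r=\A\frac{g^r}r,\qquad
\frac{(\Delta g)^\theta}r=\A\frac{g^\theta}r.\label{lap}
\end{gather}
Integrating $\p_r(rg^r)$ and $\p_r(rg^\theta)$ from the axis, we also have
\[
\frac{(g^r,g^\theta)}r
=\int_0^1(\p_1g_1+\p_2g_2,\ \p_1g_2-\p_2g_1)(\tau x_1,\tau x_2,z)\,\tau\,d\tau .
\]
The dilation has norm at most $\tau^{-1}$ on $H^k$, so
\begin{equation}\label{axis}
\|(g^r/r,\,g^\theta/r)\|_{H^k}\le C_k\|g\|_{H^{k+1}}.
\end{equation}

By density, it suffices to prove the next three lemmas for
$\phi,\psi\in C_c^\infty(\R^3)$. Note for this purpose that $\A$ is bounded from
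axially symmetric $H^2$ to $L^2$, by \eqref{grad} with $g=\na\phi$.

\begin{lemma}[Hardy]\label{hardy}
If $1\le\sigma<2$ and $\phi\in W^{1,\sigma}$, then
$\|\phi/r\|_\sigma\le\frac\sigma{2-\sigma}\|\na\phi\|_\sigma$.
\end{lemma}

\begin{proof}
Integration by parts in $r$ and H\"older's inequality give
\[
(2-\sigma)\int\frac{|\phi|^\sigma}{r^\sigma}\,dx
=-\int r^{1-\sigma}\p_r|\phi|^\sigma\,dx
\le\sigma\|\phi/r\|_\sigma^{\sigma-1}\|\na\phi\|_\sigma.\qedhere
\]
\end{proof}

\begin{lemma}\label{ell}
If $\phi\in H^2$ is axially symmetric, then
\[
\|\na\phi\|_2^2\le-\int\phi\,\A\phi\,dx,\qquad \|\na^2\phi\|_2\le\|\A\phi\|_2.
\]
\end{lemma}

\begin{proof}
Since $dx=2\pi r\,dr\,dz$ and $\p_r\phi=0$ on the axis,
\begin{align*}
\int\frac{\p_r\phi}r\,\phi\,dx&=-\pi\int_\R\phi(0,z)^2\,dz\le0,\\
\int\frac{\p_r\phi}r\,\Delta\phi\,dx
&=\Big\|\frac{\p_r\phi}r\Big\|_2^2+\pi\int_\R\big(\p_z\phi(0,z)\big)^2\,dz\ge0.
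\end{align*}
The first line proves the first claim. The second gives
$\|\A\phi\|_2\ge\|\Delta\phi\|_2=\|\na^2\phi\|_2$.
\end{proof}

\begin{lemma}\label{stretch}
Let $u\in H^3$ and $w=\na\times u$. For axially symmetric scalars
$\phi,\psi\in H^1$,
\[
\Big|\int\phi\,w\cdot\na\psi\,dx\Big|\le\|\ut\na\psi\|_2\|\na\phi\|_2.
\]
\end{lemma}

\begin{proof}
Moving the curl onto $\phi\na\psi$ turns the integral into
$\int u\cdot(\na\phi\times\na\psi)\,dx$, and $\na\phi\times\na\psi$ is parallel
to $e_\theta$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{S3}

Let $(u,h,\rho)$ be as in the theorem and let $w=\na\times u$. By Plancherel's
theorem, $\|w\|_2=\|\na u\|_2$ and $\|\na w\|_2=\|\na^2u\|_2$. The vorticity
equation gives
\begin{equation}\label{ens}
\frac12\frac d{dt}\|w\|_2^2+\|\na w\|_2^2
=\int(w\cdot\na u)\cdot w\,dx+\int f\cdot(\na\times w)\,dx.
\end{equation}
We start with the bounds that hold without Conditions \ref{C1} and \ref{C2}.

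\begin{lemma}[Unconditional estimates]\label{basic}
\leavevmode
\begin{enumerate}
\item[(i)] $u\in L^\infty_TL^2\cap L^2_TH^1\cap L^1_TL^\infty$ and
$h,\rho,f\in L^\infty_T(L^2\cap L^\infty)$.
\item[(ii)] Let $N:=2+2\|u_0\|_\infty$. There is a finite $K$, depending only on
the data and $T_*$, such that $|\Gamma|\le K$ wherever $|\ut|>N$. If $\Gamma_0$ is
bounded, one can take $K=\|\Gamma_0\|_\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Transport preserves the Lebesgue norms of $\rho$ and $H$, and
$|H_0|\le|\na h_0|$ is bounded. The energy inequality
\[
\frac12\frac d{dt}\|(u,h)\|_2^2+\|\na u\|_2^2\le\|\rho_0\|_2\|u\|_2
\]
gives $u,h\in L^\infty_TL^2$ and $Y:=1+\|w\|_2^2\in L^1(0,T_*)$. Hence
$f\in L^\infty_TL^2$ by \eqref{force}.

We now argue as in \cite{FGT}. After an integration by parts, the first integral
in \eqref{ens} is at most
$\|u\|_\infty\|w\|_2\|\na w\|_2\les\|w\|_2^{3/2}\|\na w\|_2^{3/2}$. Thus
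$Y'+\|\na w\|_2^2\le C_*Y^3$. By \eqref{sob} and Young's inequality,
\[
\|u\|_\infty\les Y^{1/4}\|\na w\|_2^{1/2}
\le Y+\frac{\|\na w\|_2^2}{Y^2}\le C_*Y+\Big(\frac1Y\Big)'.
\]
Since $0<1/Y\le1$, it follows that $R(t):=\int_0^t\|u\|_\infty\,d\tau\le C_*$.
The equation $(\p_t+u\cdot\na)h^\theta=u^rH$ then gives
$\|h\|_\infty\le\|h_0\|_\infty+\|H_0\|_\infty R(t)$, and $f$ is bounded by
\eqref{force}.

(ii) Suppose that $|\Gamma_0|\le\kappa+\lambda r$ with $\kappa\ge0$ and
$\lambda>0$. By \eqref{GH}, the functions $W=\pm\Gamma-\kappa-\lambda(r+R(t))$
satisfy
\[
\Big(\p_t+u\cdot\na-\Delta+\frac2r\p_r\Big)W
=-\lambda\Big(\|u\|_\infty+u^r+\frac1r\Big)<0
\]
for $r,t>0$, in the classical sense by interior parabolic regularity. Let $T<T_*$.
On $[0,T]\times\R^3$ we have $W\le0$ at $t=0$ and on the axis. We also have
$W\le0$ for large $|x|$, because $u\in C([0,T];H^3)$ tends to zero at infinity
uniformly in $t$. The maximum principle yields
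\[
|\Gamma|\le\kappa+\lambda(r+R(t)).
\]
If $\Gamma_0$ is bounded, take $\kappa=\|\Gamma_0\|_\infty$ and let
$\lambda\to0$. Otherwise take $\kappa=0$ and $\lambda=N/2$. Where $|\ut|>N$ we then
have $\lambda r\le|\Gamma|/2$, so $|\Gamma|\le NR(t)\le C_*$.
\end{proof}

From here until the converse at the end of Section \ref{S35}, we assume
Condition \ref{C1} or Condition \ref{C2}.

\subsection{$L^3$ estimate of the large values of $\ut$}

The two conditions enter only through the following lemma, which holds for any
choice of $\delta>0$.

\begin{lemma}\label{split}
There is a positive $a\in L^2(0,T_*)$ such that
$\|\ut\mathbf 1_{\{|\ut|>a(t)\}}\|_3\le\delta$ for almost every $t$. Consequently,
\begin{equation}\label{form}
\|\ut\phi\|_2\les a\|\phi\|_2+\delta\|\na\phi\|_2\qquad\text{for all }\phi\in H^1.
\end{equation}
\end{lemma}

\begin{proof}
Under Condition \ref{C2}, set $p=\frac3{1+s}$. In both cases let $P=(1+s)p$. Since
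$|\ut|^{1+s}=|\Gamma|^s\,|\ut|/r^s$, Lemma \ref{basic}(ii) gives
\[
\|\ut\mathbf 1_{\{|\ut|>N\}}\|_P\le G(t):=\big(K^s\|\ut/r^s\|_p\big)^{\frac1{1+s}}.
\]
Under Condition \ref{C2} we have $P=3$ and $G\le\delta$, so $a=N$ works.
Under Condition \ref{C1} we have $P>3$ and $G\in L^Q(0,T_*)$, where $Q=(1+s)q$ and
$\frac3P+\frac2Q\le1$. If $P=\infty$, take $a=N+G$. Otherwise take
$a=N+(\delta^{-3}G^P)^{1/(P-3)}$. Then $a\in L^2(0,T_*)$ because
$\frac{2P}{P-3}\le Q$, and
\[
\int_{\{|\ut|>a\}}|\ut|^3\,dx\le a^{3-P}G^P\le\delta^3.
\]
Finally, $\|\ut\phi\|_2\le a\|\phi\|_2+\delta\|\phi\|_6$, which gives \eqref{form}.
\end{proof}

\subsection{Estimates of the Stokes flow}

Define
\[
v(t):=\int_0^te^{(t-\tau)\Delta}\PP f(\tau)\,d\tau,\qquad
\Theta:=\frac{(\na\times v)^\theta}r .
\]
The field $v$ is axially symmetric and divergence free. Taking the curl of
$\p_tv-\Delta v=\PP f$ and using \eqref{lap}, we get
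\begin{equation}\label{Theta}
\p_t\Theta-\A\Theta=\frac{(\na\times f)^\theta}r.
\end{equation}

\begin{lemma}\label{stokes}
For $t<T_*$ we have $\|\na v\|_\infty\le C_*$ and
$\|\Theta u\|_2^2\le C_*\|w\|_2$.
\end{lemma}

\begin{proof}
The first bound follows from \eqref{heat}, since $f\in L^\infty_TL^6$. For the
second, let $g=\na\times e^{(t-\tau)\Delta}f(\tau)$, so that
$\na\times v=\int_0^tg\,d\tau$. By \eqref{grad}, $|g^\theta|/r$ is bounded both by
$|g|/r$ and by $|\na g|$. Hence, by \eqref{heat},
\[
\frac{|g^\theta|}r\le r^{-1/2}|g|^{1/2}|\na g|^{1/2}
\les r^{-1/2}(t-\tau)^{-3/4}\|f(\tau)\|_\infty.
\]
Integration in $\tau$ gives $\Theta^2\le C_*/r$. Lemma \ref{hardy} with $\sigma=1$
and $\phi=|u|^2$ now yields
$\|\Theta u\|_2^2\le C_*\|u\|_2\|\na u\|_2\le C_*\|w\|_2$.
\end{proof}

\subsection{$L^\infty_TL^2\cap L^2_TH^1$ estimate of the vorticity}\label{S33}

Let $\Omega:=w^\theta/r$ and $J:=w^r/r=-\p_z\ut/r$. Divide the angular and radial
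components of the vorticity equation by $r$. As
$(\na\times f)^r=-\p_zf^\theta=0$, the result is
\[
(\p_t+u\cdot\na-\A)\Omega=-2\frac{\ut}rJ+\frac{(\na\times f)^\theta}r,\qquad
(\p_t+u\cdot\na-\A)J=w\cdot\na\frac{u^r}r.
\]
Now subtract the Stokes flow, by setting
\[
L:=\Omega-\Theta,\qquad U:=\frac{u^r-v^r}r.
\]
By \eqref{Theta} the force drops out:
\begin{equation}\label{sys}
\left\{
\begin{aligned}
(\p_t+u\cdot\na-\A)L&=-2\frac{\ut}rJ-\na\cdot(\Theta u),\\
(\p_t+u\cdot\na-\A)J&=w\cdot\na U+\na\cdot\Big(\frac{v^r}rw\Big).
\end{aligned}
\right.
\end{equation}

These functions are regular enough for what follows. Indeed, for $T<T_*$ we have
$f\in C([0,T];H^2)$, so both $u$ and $v$ lie in $L^2(0,T;H^4)\cap H^1(0,T;H^2)$.
By \eqref{axis}, $L$, $J$ and $U$ lie in $L^2(0,T;H^2)\cap H^1(0,T;L^2)$.

By \eqref{lap}, the radial component of $\Delta(u-v)=-\na\times\na\times(u-v)$
reads $\A U=\p_zL$. Lemma \ref{ell} gives $\|\na U\|_2^2\le\int L\,\p_zU\,dx$ and
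$\|\na^2U\|_2\le\|\p_zL\|_2$, so that
\begin{equation}\label{U}
\|\na U\|_2\le\|L\|_2,\qquad\|\na^2U\|_2\le\|\na L\|_2.
\end{equation}

\begin{lemma}\label{key}
If the absolute constant $\delta$ is small enough, then
$(L,J,w)\in L^\infty_TL^2\cap L^2_TH^1$. In particular, $u\in L^2_TH^2$.
\end{lemma}

\begin{proof}
Put $X:=(1+\|(L,J,w)\|_2^2)^{1/2}$ and $D:=\|\na(L,J,w)\|_2$. Test \eqref{sys}
with $(L,J)$, use Lemma \ref{ell}, and add \eqref{ens}. This gives
\begin{align*}
\frac12\frac d{dt}X^2+D^2
&\le-2\int\frac{\ut}rJL\,dx+\int J\,w\cdot\na U\,dx+\int(w\cdot\na u)\cdot w\,dx\\
&\quad+\int\Big(\Theta u\cdot\na L-\frac{v^r}rw\cdot\na J
+f\cdot(\na\times w)\Big)dx\\
&=:I_1+I_2+I_3+I_4.
\end{align*}

In $I_1$, split $\ut$ at the height $a$ of Lemma \ref{split}, and apply
Lemma \ref{hardy} to $JL$ with $\sigma=1$ and $\sigma=\frac32$:
\begin{align*}
|I_1|&\les a\|\na(JL)\|_1+\delta\|\na(JL)\|_{3/2}\\
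&\les\big(a\|(J,L)\|_2+\delta\|(J,L)\|_6\big)D\les(aX+\delta D)D.
\end{align*}
By Lemma \ref{stretch}, \eqref{form} and \eqref{U},
\[
|I_2|\le\|\ut\na U\|_2\,D\les(aX+\delta D)D.
\]
For $I_3$, differentiating the frame gives the pointwise identity
\[
(w\cdot\na u)\cdot w
=\Big(\sum_{i\in\{r,\theta,z\}}w^i\,w\cdot\na u^i-\ut w^\theta J\Big)
+u^rw^\theta(L+\Theta).
\]
Apply Lemma \ref{stretch} to each term of the sum. By \eqref{grad} we have
$|\na u^i|\le|\na u|$ and $|\na w^i|,|J|\le|\na w|$. So the bracket contributes at
most an absolute constant times
\[
\|\ut\na u\|_2\|\na w\|_2\les(aX+\delta D)D,
\]
by \eqref{form} again. By Lemma \ref{stokes}, the last term contributes at most
\[
\big(\|u\|_\infty\|L\|_2+\|\Theta u\|_2\big)\|w\|_2\le(\|u\|_\infty+C_*)X^2.
\]
Finally, $|v^r/r|\le|\na v|$, so Lemmas \ref{basic} and \ref{stokes} give
$|I_4|\le C_*XD$.

Altogether, with an absolute constant $C_1$ that does not depend on $\delta$,
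\[
\frac12\frac d{dt}X^2+D^2\le C_1\delta D^2+(C_1a+C_*)XD+(\|u\|_\infty+C_*)X^2.
\]
Fix $\delta:=1/(4C_1)$. Young's inequality leaves
\[
\frac d{dt}X^2+D^2\le C_*\big(1+a^2+\|u\|_\infty\big)X^2.
\]
The coefficient is integrable on $(0,T_*)$ by Lemmas \ref{basic} and \ref{split},
and $X(0)$ is finite by \eqref{grad}. Gronwall's inequality finishes the proof.
\end{proof}

\subsection{$L^1_TL^\infty$ estimate of the velocity gradient}

Duhamel's formula reads
\[
u(t)=e^{t\Delta}u_0+v(t)-\int_0^te^{(t-\tau)\Delta}\PP(u\cdot\na u)(\tau)\,d\tau.
\]
Since $\|u\cdot\na u\|_6\le\|u\|_\infty\|\na u\|_6\les\|u\|_{H^2}^2$, the bounds
\eqref{heat} give
\[
\|\na u(t)\|_\infty\les\|\na u_0\|_\infty+\|\na v(t)\|_\infty
+\int_0^t(t-\tau)^{-3/4}\|u(\tau)\|_{H^2}^2\,d\tau.
\]
The second term is bounded by Lemma \ref{stokes}. By Lemma \ref{key}, the third is
a convolution of two functions integrable on $(0,T_*)$. Therefore
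\begin{equation}\label{lip}
\na u\in L^1_TL^\infty.
\end{equation}

\subsection{$H^m$ estimate \& end of the proof}\label{S35}

Let $V=(u,h,\rho)$. Apply $\p^\alpha$, $|\alpha|\le m$, to \eqref{MB} and test with
$\p^\alpha V$. As usual, this is justified by mollification. By the Leibniz rule,
both $\p^\alpha(u\cdot\na V)-u\cdot\na\p^\alpha V$ and $\p^\alpha(h\cdot\na u)$ are
sums of products of components of $\p^\beta\na u$ and $\p^\gamma V$ with
$|\beta|+|\gamma|=|\alpha|$. By \eqref{moser}, their $L^2$ norms are at most
\[
C_m\big(\|\na u\|_\infty\|V\|_{H^m}+\|V\|_\infty\|\na u\|_{H^m}\big).
\]
For the magnetic tension, write $h\cdot\na h=\na\cdot(h\otimes h)$, integrate by
parts, and use \eqref{moser} once more:
\[
\Big|\int\p^\alpha(h\cdot\na h)\cdot\p^\alpha u\,dx\Big|
\le C_m\|h\|_\infty\|h\|_{H^m}\|\na u\|_{H^m}.
\]
The buoyancy contributes at most $\|V\|_{H^m}^2$. Summing over $\alpha$ and
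absorbing the factors $\|\na u\|_{H^m}$ into the viscous term, we obtain
\begin{equation}\label{Hm}
\frac d{dt}\|V\|_{H^m}^2+\|\na u\|_{H^m}^2
\le C_m\big(1+\|\na u\|_\infty+\|V\|_\infty^2\big)\|V\|_{H^m}^2.
\end{equation}
The coefficient is integrable on $(0,T_*)$: we have \eqref{lip}, the fields $h$ and
$\rho$ are bounded by Lemma \ref{basic}, and $u\in L^2_TH^2\subset L^2_TL^\infty$
by Lemma \ref{key}. Hence $V\in L^\infty_TH^m$. The local theory, started at a time
close to $T_*$, extends the solution beyond $T_*$.

Conversely, suppose that the solution extends beyond $T_*$. For each $s\in[0,1]$,
the function $|\ut|/r^s\le|u|^{1-s}|\na u|^s$ is then bounded on
$[0,T_*]\times\R^3$. So Condition \ref{C1} holds with $p=\infty$ and $q=2$.
Theorem \ref{main} is proved. \qed

\end{document}
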